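\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Aut}{Aut}
\title[Jet parametrization by adjoints]
{A short proof of the jet parametrization theorem for
finitely nondegenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M\subset\C^N$, $N\ge2$, be a real analytic hypersurface with defining
function $\rho(Z,\bar Z)$ near a point $p$, and let $L_1,\dots,L_{N-1}$ be a
local basis of its CR vector fields. One calls $M$ \emph{$k$-nondegenerate}
at $p$ when $k$ is the least integer such that
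\begin{equation}\label{nondeg}
\operatorname{span}\{L^\alpha\rho_Z(p,\bar p):|\alpha|\le k\}=\C^N.
\end{equation}
The choices of coordinates, of $\rho$ and of the $L_j$ are immaterial. The
case $k=1$ is that of a nondegenerate Levi form.

Baouendi, Ebenfelt and Rothschild \cite{BER1} proved that taking $2k$-jets
identifies the local equivalences between two such hypersurfaces with a
closed, totally real submanifold of the jet group, whose equations can be
computed. We give a short proof of their full statement (Theorem~1). It rests
on the implicit function theorem, Cauchy's theorem and formula in one
variable, and the fact that closed subgroups of Lie groups are Lie subgroups.
The construction also shows that the equations can be taken to be polynomial
(Theorem~2), a refinement due to \cite{BER2}.

Our model is the equation $U^*=U^{-1}$ of the unitary group. By taking
preimages of Segre varieties, we attach an \emph{adjoint} $F^*$ to a
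holomorphic germ $F$ which need not be invertible and need not send one
hypersurface into the other. An equivalence $H$ satisfies $H^*=H^{-1}$, and so
$H^{**}=H$. If $H$ is replaced by its Taylor polynomial of degree $2k$, the
double adjoint, taken at a suitable base point, still gives the values of $H$
on the second Segre set. For $Z$ near $p$ this set contains a circle centered
at $Z$, and $H(Z)$ is the mean value over that circle.

For $k=1$, the Lie group structure of the stability group is a consequence of
the work of Chern and Moser \cite{CM}. The proof for general $k$ in
\cite{BER1} derives a reflection identity by repeated use of Cramer's rule,
differentiates it, and substitutes the resulting identities into one another.
It then inverts the second Segre map by a singular change of variables, and
removes the poles by infinitely many Weierstrass divisions, with estimates on
the quotients. Later proofs cover more general manifolds and mappings; see
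Zaitsev \cite{Z} (where the order for hypersurfaces is $4k$), \cite{BER2},
Lamel--Mir \cite{LM} and Juhlin--Lamel \cite{JL}. The concise treatment in
\cite[\S3]{DLR} also differentiates and iterates a reflection identity,
keeping track of its denominators, and quotes \cite[Theorem~5]{JL} to invert
composition with the Segre map. Here one congruence for adjoints takes the
place of the differentiated identities, and one integral takes the place of
the singular inversion and the divisions. Normal coordinates are not needed.

Several ideas are borrowed. The use of Segre varieties and their jets in
mapping problems goes back to Webster \cite{W} and Diederich--Webster
\cite{DW}. From \cite{BER1} we take the plan of reflecting twice, the subgroup
$G_0$ below, and the way the theorem is deduced from a parametrization,
including the use of an antiholomorphic identity to prove total reality. The
closest precedent for the adjoint is \cite[\S3]{Z}, where a mapping is
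recovered from the jets of the \emph{images} of Segre varieties. Preimages have
the advantage that a single scalar equation is solved, under a condition which
the adjoint inherits. That equation is familiar from the reflection ideals of
\cite{BMR}. Finally, our mean value is a variant of a device which we recall
from \cite{Z} and \cite{BER2}, that of eliminating an auxiliary parameter by
taking the constant term of a Laurent series.

\section{Jet groups and statement of results}

We write $j^mF$ for the $m$-jet at $0$ of a holomorphic germ $F$ fixing the
origin of $\C^N$, and identify it with the Taylor polynomial of degree at most
$m$. The invertible $m$-jets form a complex Lie group $G^m$, with the
coefficients as global coordinates.

Given real analytic hypersurfaces $M\ni p$ and $M'\ni p'$ in $\C^N$, let
$\cF=\cF(M,p;M',p')$ be the set of biholomorphic germs
$H:(\C^N,p)\to(\C^N,p')$ with $H(M)\subset M'$, and put
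$\Aut(M,p)=\cF(M,p;M,p)$. These sets carry the inductive limit topology of
uniform convergence on compact neighborhoods of $p$. Define
\[
\eta:\cF\to G^{2k},\qquad \eta(H)=j^{2k}\bigl(H(p+\cdot)-p'\bigr).
\]
This map is continuous and turns composition into multiplication.

\begin{theorem}[\cite{BER1}]
Suppose that $M$ is $k$-nondegenerate at $p$ and $M'$ is $k$-nondegenerate at
$p'$. Then $\eta$ is injective and is a homeomorphism onto its image $\Sigma$.
The set $\Sigma$, which may be empty, is a closed, totally real, real analytic
submanifold of $G^{2k}$. Global equations for it are obtained by an explicit
construction from local defining functions of $M$ and $M'$.
\end{theorem}

\begin{theorem}[cf.\ \cite{BER2}]
The equations in Theorem~1 can be taken to be real polynomials on $G^{2k}$.
\end{theorem}

The parametrization of $\cF$ is formula \eqref{K}, and the equations of
$\Sigma$ are \eqref{equations}.

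\section{Adjoints; first part of the proof of Theorem 1}

For a holomorphic germ $h$ at $0$, we denote by $\bar h$ the germ with
conjugate Taylor coefficients. A \emph{unit} is a scalar germ which does not
vanish at $0$. Congruences between mappings are meant componentwise; they are
preserved when both sides are substituted into a holomorphic function.

Changes of coordinates at $p$ and $p'$ act on $\Sigma$ by right and left
translations of $G^{2k}$. These are polynomial automorphisms, so we are free to
choose coordinates. Let $p=p'=0$ and $n=N-1$, and write $Z=(z,w)$ and
$\zeta=(\chi,\tau)$ in $\C^n\times\C$. We take the function $\rho(Z,0)$ as the
coordinate $w$. Since $\rho(Z,\zeta)=\bar\rho(\zeta,Z)$, we then have
\begin{equation}\label{coords}
\rho(Z,0)=w,\qquad \rho(0,\zeta)=\tau.
\end{equation}
We do the same for $M'$, and mark the corresponding objects with primes.

Solve $\rho(Z,\chi,\tau)=0$ as $\tau=R(\chi,Z)$, so that $R(\chi,0)=0$. On
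$\{\rho=0\}$, with coordinates $(\chi,Z)$, the $\partial/\partial\chi_j$ are a
basis of the complexified CR vector fields, and $\rho_Z=-\rho_\tau R_Z$. By
Leibniz' rule, \eqref{nondeg} becomes
\begin{equation}\label{span}
\operatorname{span}\{\partial_\chi^\alpha R_Z(0,0):|\alpha|\le k\}=\C^N.
\end{equation}
Choose $N$ multi-indices $\alpha$ for which these vectors form a basis. Since
$R_Z(0,0)\ne0$, we can and do include $\alpha=0$. Let $D$ be the $N$-tuple of
the chosen operators $\partial_\chi^\alpha$. Then $Z\mapsto DR(\chi,Z)$ fixes
$0$ and has a local inverse $P(\chi,\cdot)$, with $P$ holomorphic near
$(0,0)$.

Call a holomorphic germ $F=(f,g):(\C^N,0)\to(\C^n\times\C,0)$
\emph{admissible} if $g$ is $w$ times a unit. Nothing is required of $f$. For
such a germ, $\rho'(0,\bar F(\zeta))=\bar g(\zeta)$ is $\tau$ times a unit.
Hence the implicit function theorem defines a germ $R_F$, with
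$R_F(\chi,0)=0$, by
\begin{equation}\label{RF}
\rho'(Z',\bar F(\chi,\tau))=0\iff\tau=R_F(\chi,Z').
\end{equation}
We define the \emph{adjoint of $F$ with base point $\chi$}, and the
\emph{adjoint} of $F$, by
\begin{equation}\label{adjoint}
F^*(Z';\chi)=P\bigl(\chi,DR_F(\chi,Z')\bigr),\qquad F^*(Z')=F^*(Z';0).
\end{equation}
Note that $F^*(0;\chi)=0$. Geometrically, we pull back the Segre variety of
$Z'$ by $F$, and look for the point whose Segre variety has the same chosen
derivatives over the base point. Adjoints of germs going in the opposite
direction are defined by exchanging $M$ and $M'$.

A family of germs $F_\lambda$, with $\lambda$ in a complex manifold $X$, is
\emph{holomorphic} if $F_\lambda(Z)$ is holomorphic near $\{0\}\times X$, and
\emph{antiholomorphic} if the family $\overline{F_\lambda}$ is holomorphic.
Only $\bar F$ occurs in \eqref{RF}. So, by the implicit function theorem with
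parameters, the operations \eqref{adjoint} take holomorphic families of
admissible germs to antiholomorphic families, and conversely.

\begin{lemma}\label{main}
Let $F$ be admissible and let $H\in\cF$.
\begin{enumerate}
\item[(a)] $F^*$ is admissible.
\item[(b)] $H$ is admissible, and $H^*(Z';\chi)=H^{-1}(Z')$.
\item[(c)] If $j^{2k}F=j^{2k}H$, then $F^*\equiv H^{-1}$ modulo $(w')^{k+1}$.
\item[(d)] If $F\equiv H$ modulo $w^{k+1}$, then $F^*(Z';\chi)=H^{-1}(Z')$ for
all $(Z',\chi)$ near $0$ with $\rho(H^{-1}(Z'),\chi,0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{coords}, $\rho'(Z',\bar F(0,\tau))=w'+\tau v(Z',\tau)$ with
$v(0)=\overline{g_w(0)}\ne0$. Thus $R_F(0,Z')$ is $w'$ times a unit. In the
same way $R(0,Z)$ is $w$ times a unit, whose value at $0$ is $-1$. As
$\alpha=0$ was among the chosen multi-indices, we have
$R(0,F^*(Z'))=R_F(0,Z')$. So the last component of $F^*$ is $w'$ times a unit,
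whose value at $0$ is $1/\overline{g_w(0)}$.

(b) Both $\rho$ and the pullback of $\rho'$ by $H$ are defining functions of
$M$. Therefore
\begin{equation}\label{map}
\rho'(H(Z),\bar H(\zeta))=u(Z,\zeta)\rho(Z,\zeta)
\end{equation}
for a unit $u$. Setting $\zeta=0$ shows that $H$ is admissible. Moreover
\eqref{map} gives $R_H(\chi,Z')=R(\chi,H^{-1}(Z'))$, and (b) follows from the
definition of $P$.

(c), (d) Suppose that $\bar F(\chi,R_H)\equiv\bar H(\chi,R_H)$ modulo
$J^{m+k}$, where $m\ge1$ and $J$ is an ideal of $\C\{\chi,Z'\}$. The function
$\rho'(Z',\bar F(\chi,\tau))$ is $\tau-R_F$ times a unit. Putting $\tau=R_H$,
we obtain
\[
(\text{unit})\cdot(R_H-R_F)=\rho'(Z',\bar F(\chi,R_H))
\equiv\rho'(Z',\bar H(\chi,R_H))=0\pmod{J^{m+k}}.
\]
Each differentiation lowers the power of $J$ by at most one. Hence
$DR_F\equiv DR_H$ modulo $J^m$, and by (b),
\begin{equation}\label{cong}
F^*(Z';\chi)\equiv H^{-1}(Z')\pmod{J^m}.
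\end{equation}
In case (c) this applies with $J=(\chi_1,\dots,\chi_n,R_H)$ and $m=k+1$. We
then set $\chi=0$ and use that $w'$ divides $R_H(0,Z')$. In case (d) it
applies with $J=(R_H)$ and $m=1$, and $R_H$ vanishes where
$\rho(H^{-1}(Z'),\chi,0)=0$.
\end{proof}

Let $G_0\subset G^{2k}$ be the closed subgroup of those $\La=(f,g)$ which
satisfy the linear equations $g(z,0)\equiv0$. It contains $\Sigma$ by
Lemma~\ref{main}(b), and its elements, viewed as polynomial maps, are
admissible. For $\La\in G_0$, with inverse $\La^{-1}\in G_0$,
Lemma~\ref{main}(a) allows us to form $\La^{**}=(\La^*)^*$ and to define germs
$c_\La$ and $\Phi_\La$ by
\begin{equation}\label{Phi}
\overline{(\La^{-1})^*}\,(\chi,0)=(c_\La(\chi),0),\qquad
\Phi_\La(Z,\chi)=\La^{**}\bigl(Z;c_\La(\chi)\bigr).
\end{equation}
Each of $c_\La$ and $\La^{**}$ involves two conjugations, and $c_\La(0)=0$. So
$\Phi_\La$ is a holomorphic family, defined for all $\La\in G_0$.

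\begin{lemma}\label{segre}
If $H\in\cF$ and $\La=\eta(H)$, then $\Phi_\La(Z,\chi)=H(Z)$ for all
$(Z,\chi)$ near $0$ with $\rho(Z,\chi,0)=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{main}(c), applied to $H$ and to $H^{-1}\in\cF(M',0;M,0)$, gives
\[
\La^*\equiv H^{-1}\pmod{(w')^{k+1}},\qquad
(\La^{-1})^*\equiv H\pmod{w^{k+1}}.
\]
By the first congruence and Lemma~\ref{main}(d), with $M$ and $M'$ exchanged,
$\La^{**}(Z;\chi')=H(Z)$ whenever $\rho'(H(Z),\chi',0)=0$. By the second,
$(c_\La(\chi),0)=\bar H(\chi,0)$. Thus \eqref{map} shows that
$\chi'=c_\La(\chi)$ satisfies this condition when $\rho(Z,\chi,0)=0$.
\end{proof}

\section{A mean value formula; proofs of Theorems 1 and 2}

We first find circles on which Lemma~\ref{segre} gives the values of $H$. The
function $\rho_\chi(Z,0)$ does not vanish identically on $\{w=0\}$. Otherwise
conjugation would give $\rho_z(0,\chi,0)\equiv0$, hence
$R_z(\chi,0)\equiv0$, contrary to \eqref{span}. We can therefore fix
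$e\in\C^n\times\{0\}$, $b\in\C^n$ and $\delta>0$ such that
\[
\rho_\chi(te,0)\cdot b\ne0\qquad\text{for } t\in\C,\ 0<|t|<\delta.
\]
Since $\rho(te,0)=0$, the implicit function theorem gives a unique holomorphic
function $s(t,Z)$ near $\{0<|t|<\delta\}\times\{0\}$ with
\begin{equation}\label{s}
\rho\bigl(Z+te,\,s(t,Z)b,\,0\bigr)=0,\qquad s(t,0)=0.
\end{equation}
(The local solutions agree on overlaps by uniqueness.) Also, $s(t,Z)=0$ for
small $Z$ with $w=0$, because then $\rho(Z+te,0)=0$.

\begin{proposition}\label{param}
For $\La\in G_0$, the germ at $Z=0$ of
\begin{equation}\label{K}
K_\La(Z)=\frac1{2\pi i}\int_{|t|=r}
\Phi_\La\bigl(Z+te,\,s(t,Z)b\bigr)\,\frac{dt}{t}
\end{equation}
is the same for all sufficiently small $r>0$. These germs form a holomorphic
family on $G_0$, and $K_\La=\La^{**}$ on $\{w=0\}$. For every $H\in\cF$ we
have $K_{\eta(H)}=H$.
\end{proposition}

\begin{proof}
Let $\La$ range over a relatively compact open subset $V$ of $G_0$. The
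$\Phi_\La$ are then holomorphic on a fixed ball $B$ about $0$ in
$\C^N\times\C^n$. Take $r<\delta$ with $(re,0)\in B$, and let $0<r'<r$. Since
$s(t,0)=0$, compactness gives $\varepsilon>0$ such that the integrand is
holomorphic in $(t,Z,\La)$ for $r'\le|t|\le r$, $|Z|<\varepsilon$, $\La\in V$.
Thus the integral is holomorphic in $(Z,\La)$, and by Cauchy's theorem $r$ and
$r'$ give the same germ. In particular, the families obtained for different
$V$ agree.

Now let $\La=\eta(H)$. Choose $r$ so small that the disc
$\{(te,0):|t|\le r\}$ lies in an open neighborhood of $0$ on which $H(Z)$ is
holomorphic and Lemma~\ref{segre} holds. For small $Z$, that lemma and
\eqref{s} give
\[
K_\La(Z)=\frac1{2\pi i}\int_{|t|=r}H(Z+te)\,\frac{dt}{t}=H(Z).
\]
Finally, for any $\La\in G_0$ and $w=0$, the integrand in \eqref{K} is
$\La^{**}(Z+te)/t$, so that $K_\La(Z)=\La^{**}(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
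By Proposition~\ref{param}, $\La\mapsto K_\La$ is a left inverse of $\eta$.
Locally in $\La$, it is a continuous map into the space of bounded holomorphic
mappings on a fixed ball. Hence $\eta$ is injective and is a homeomorphism
onto $\Sigma$.

A jet $\La\in G_0$ lies in $\Sigma$ if and only if
\begin{equation}\label{equations}
j^{2k}K_\La=\La,\qquad
\rho'\bigl(K_\La(Z),\overline{K_\La}(\chi,R(\chi,Z))\bigr)\equiv0.
\end{equation}
Indeed, these conditions are necessary by Proposition~\ref{param} and
\eqref{map}. Conversely, $K_\La(0)=\La^{**}(0)=0$, the first condition makes
$K_\La$ a biholomorphic germ with jet $\La$, and the second says that it sends
$M$ into $M'$. The Taylor coefficients in \eqref{equations} are real analytic
functions on all of $G_0$. They are constructed from $\rho$ and $\rho'$ by
\eqref{adjoint}, \eqref{Phi} and \eqref{K}. Together with the linear equations
of $G_0$, they give the required global equations. In particular, $\Sigma$ is
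closed.

Applying this with $M'=M$, we see that $\eta(\Aut(M,0))$ is a closed subgroup
of $G^{2k}$. By the closed subgroup theorem (see \cite{Va}), it is an embedded
real analytic submanifold. If $\cF$ contains a germ $H$, then
$\cF=H\circ\Aut(M,0)$, and $\Sigma$ is a translate of this submanifold.

It remains to prove total reality. The last component of $K_\La$ vanishes on
$\{w=0\}$, since that of $\La^{**}$ does. Its $w$-derivative at $0$ is nonzero
for $\La\in\Sigma$, so $K_\La$ is admissible for $\La$ in a neighborhood of
$\Sigma$ in $G_0$. There the map $T(\La)=j^{2k}(K_\La^*)$ is antiholomorphic.
By Lemma~\ref{main}(b), it agrees on $\Sigma$ with the biholomorphic map
$I(\La)=\La^{-1}$. If $v$ and $iv$ are both tangent to $\Sigma$ at some point,
then
\[
i\,dI(v)=dI(iv)=dT(iv)=-i\,dT(v)=-i\,dI(v),
\]
and so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\Delta$ be the Jacobian determinant of $\La=(f,g)$ at $0$, and let $\cA$
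be the $\C$-algebra of functions on $G_0$ generated by the coordinates and
$1/\Delta$. It contains the coefficients of $\La^{-1}$, among them $1/g_w(0)$.
When \eqref{RF} is solved recursively for an admissible germ, the only division
is by the conjugate of its coefficient $g_w(0)$. By the proof of
Lemma~\ref{main}(a), passing to the adjoint replaces this coefficient by
$1/\overline{g_w(0)}$. Hence the Taylor coefficients of $c_\La$,
$\La^{**}(Z;\chi')$ and $\Phi_\La$ belong to $\cA$.

Solving \eqref{s} recursively shows that the coefficients of $s$, as a series
in $Z$, are meromorphic at $t=0$. Fix a multi-index $\gamma$. The coefficient
of $Z^\gamma$ in $(Z+te)^\beta(s(t,Z)b)^\alpha$ is zero if
$|\alpha|>|\gamma|$. For each of the remaining $\alpha$, it is $O(t)$ once
$|\beta|$ is large. Integrating \eqref{K} term by term, we find that each
coefficient of $K_\La$ is a finite linear combination of coefficients of
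$\Phi_\La$, with residues independent of $\La$ as weights. It therefore belongs
to $\cA$. After multiplication by powers of $|\Delta|^2$, the equations
\eqref{equations} become polynomial in $(\La,\bar\La)$. We adjoin the linear
equations of $G_0$ and take real and imaginary parts.
\end{proof}

\section{Examples}

In both examples $M'=M$. The first accounts for the name of the adjoint, and
the second shows why admissible germs are allowed to be noninvertible.

\begin{example}
Let $\rho=w+\tau-z\cdot\chi$, so that $R=z\cdot\chi-w$, and let
$\La(z,w)=(Uz,w)$ with $U\in GL(n,\C)$. Then $R_\La=(U^*z')\cdot\chi-w'$,
where $U^*$ is the conjugate transpose, and so
$\La^*(Z';\chi)=(U^*z',w')$. Thus $K_\La=\La$, and \eqref{equations} says that
$U$ is unitary.

For $n=1$ we may take $e=(1,0)$ and $b=1$, which gives $s=w/(z+t)$. The mean
value \eqref{K} then sends a monomial $z^mw^j\chi^l$ to $z^{m-l}w^{j+l}$ if
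$m\ge l$, and to $0$ otherwise.
\end{example}

\begin{example}
The hypersurface in $\C^3$ with
$\rho=w+\tau-z_1\chi_1-z_2\chi_1^2-z_1^2\chi_2$ is $2$-nondegenerate at $0$,
and $D=(1,\partial_{\chi_1},\partial_{\chi_1}^2)$. For the invertible germ
$F(Z)=(z_2,z_1,w)$ one finds $F^*(Z')=((z_1')^2,0,w')$. This germ does not map
Segre varieties onto hypersurfaces, but their preimages under it are smooth
hypersurfaces, and $F^{**}$ is defined.
\end{example}

\end{document}
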